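\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Hypersurfaces with separated variables]{On the algebraic cycles and Alexander polynomials of hypersurfaces with separated variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C30, 14C25; Secondary 14J70, 32S40}

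\keywords{Hodge conjecture, nodal hypersurfaces, Alexander polynomials, vanishing cycles, Stokes matrices}

\begin{abstract}
We prove the Hodge conjecture for the blow-up at the nodes of every odd dimensional nodal hypersurface $p_1(x_1)+\dots+p_n(x_n)=0$, where the $p_i$ are polynomials of the same degree. There is no restriction on the degree or the dimension. The Alexander polynomial of a nodal hypersurface with separated variables is always accounted for by algebraic cycles, and its degree is the dimension of a space of invariants of an explicit semisimple Lie algebra.

When the $p_i$ have nondegenerate critical points, we also prove the Hodge conjecture for the very general member of the pencil $p_1(x_1)+\dots+p_n(x_n)=t$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D:f=0$ be a nodal hypersurface of degree $d$ in $\PP^n$ and let $\Delta_D(t)$ be its Alexander polynomial. This polynomial is trivial for $nd$ odd. For $nd$ even one has
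\begin{equation}\label{alex}
\Delta_D(t)=\bigl(t+(-1)^{n+1}\bigr)^{r},
\end{equation}
where $r$ is the defect of the nodes with respect to forms of degree $nd/2-n-1$. If $n$ is even, then $r=b_n(D)-1$. If $n$ is odd, then $r=b_{n+1}(D^2)-1$, with $D^2$ the double cover of $\PP^n$ branched along $D$. See \cite{D1}, Theorem (6.4.5), and \cite{DS}, Section 4.

Dimca and Sticlaru \cite{DS} observed that few examples with $r>0$ are known, and found new ones among the Chebyshev hypersurfaces. The Hodge conjecture predicts the reason for any such example. The $r$ additional homology classes are Hodge classes, so they should come from subvarieties through the nodes. For $n\le 4$ this follows from the Lefschetz theorem on $(1,1)$-classes, see \cite{Cl}, \cite{We}. For larger $n$ the cycles have codimension at least two, and no general method of finding them is known. The relation between nodes and Hodge classes is studied in \cite{Sc1}, \cite{Th}, \cite{Sa}.

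We prove this prediction for all hypersurfaces with \emph{separated variables}, that is, projective closures of
\begin{equation}\label{sep}
p_1(x_1)+\dots+p_n(x_n)=0,\qquad \deg p_1=\dots=\deg p_n=d\ge2 .
\end{equation}
For $n=2$, finding their cycles is the reducibility problem of Davenport, Lewis and Schinzel \cite{DLS}. Hodge cycles on such hypersurfaces in higher dimension were considered by Movasati \cite{Mo}. The closest earlier results that we know concern Fermat varieties, where Shioda \cite{Sh} and Aoki \cite{Ao} combine divisors on surfaces with explicit cycles, using a large abelian group of automorphisms. The hypersurfaces \eqref{sep} need not have any automorphisms.

In the second section we attach to a cycle on \eqref{sep} a tensor, which is invariant under a Lie algebra $\g$ built from the Stokes matrices of the $p_i$. The tensors coming from cycles are the invariants of a group $H$, and the problem is to compare $H$ with $\g$. This is a concrete form of the Tannakian theory of additive convolution, due to Katz \cite{Ka} and developed by Fres\'an and Jossen \cite{FJ}; for the Stokes matrices see also \cite{DHMS}. The Lefschetz theorem settles the comparison for tensors of degree at most four.

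In the third section we construct cycles which represent determinants. The use of a linear system of differentials inside a symmetric power of a curve is borrowed from Deligne \cite{De2} and Schoen \cite{Sc2}.

In the fourth section we show that all sufficiently small representations of $\g$ come from finite coverings of the line. Finiteness is deduced from integrality and positivity, as in \cite{BH}. These auxiliary curves allow us, in the fifth section, to prove that every invariant tensor of even degree comes from a cycle, without computing $\g$.

In the final section we obtain the main results. Theorem \ref{thmA} says that, for $n$ even, the whole even cohomology of the blow-up of a nodal hypersurface \eqref{sep} is algebraic. It also treats $D^2$ for $n$ odd. Theorem \ref{thmB} gives the Hodge conjecture for the very general smooth hypersurface $\sum p_i(x_i)=t$, when the $p_i$ have nondegenerate critical points. We then compute some Alexander polynomials.

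We close this Introduction by fixing some terminology.

\begin{definition}
A \emph{Morse pair} $(C,p)$ is a smooth affine complex curve $C$, possibly disconnected, with a finite morphism $p:C\to\C$ whose critical points are nondegenerate. Distinct critical points may have the same critical value. If $C=\C$, we call $p$ a \emph{Morse polynomial}.
\end{definition}

The critical values of all the pairs used in a given argument lie in a finite dimensional $\Q$-subspace $L\subset\C$. Multiplying all the functions by one constant, we assume that $\im:L\to\R$ is injective. Homology and cycles have complex coefficients unless stated otherwise.

\section{Thimbles and algebraic cycles}\label{sec2}

Let $(C_i,p_i)$, $1\le i\le n$, be Morse pairs. Put $Y=\prod C_i$ and $F=\sum p_i:Y\to\C$.

\begin{lem}\label{comp}
The function $F$ extends to a projective morphism $\bar F:\bar Y\to\C$, with $\bar Y$ smooth and with no critical point outside $Y$.
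\end{lem}

\begin{proof}
Take the canonical resolution \cite{BM} of the closure of the graph $t=F$ in $\prod\bar C_i\times\C$. At a boundary point some $p_i$ has a pole, say $p_i=z^{-a}$ in a local coordinate. The holomorphic vector field $\partial_t-a^{-1}z^{a+1}\partial_z$ is tangent to the graph. The resolution commutes with local analytic isomorphisms, so this vector field lifts. Hence $t$ is a submersion along the boundary.
\end{proof}

Any such $\bar Y$ can be used below, and $\bar Y_t$ denotes its fiber over $t$. For polynomials of the same degree we take the total space of the pencil of projective hypersurfaces.

Let $(C,p)$ be a Morse pair and $q$ a critical point. The \emph{thimble} $e_q$ is the arc through $q$ which doubly covers the ray $p(q)+\R_{\ge0}$, with a chosen orientation. The thimbles form a basis of
$$V(p)=H_1(C,\{\re p\gg0\}).$$
We grade this space by giving $e_q$ the \emph{level} $p(q)$. The boundary $\delta_q$ of $e_q$ is a difference of two points in the fiber over a base point far to the right. Declare the points of this fiber orthonormal and let $B$ be the Gram matrix of the $\delta_q$. Its diagonal block on each level is twice the identity. So we can write uniquely
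$$B=S+S^T,$$
where $S-1$ strictly increases the imaginary part of the level. The unipotent integral matrix $S$ is the \emph{Stokes matrix} of $p$.

For a critical point $q=(q_1,\dots,q_n)$ of $F$, the product $e_q=\prod e_{q_i}$ is a Lefschetz thimble over $F(q)+\R_{\ge0}$. Let $\delta_q$ be its vanishing cycle. Let $e'_q$ be the thimble over the opposite ray, oriented by turning $e_q$ through the angle $\pi$ near $q$. We regard the $e_q$ as the basis of the graded space $\mathbf V=\bigotimes V(p_i)$, and put $S=\bigotimes S_i$. We use the Thom--Sebastiani formula
\begin{equation}\label{TS}
(\delta_q\cdot\delta_r)_{q,r}=\pm\bigl(S-(-1)^nS^T\bigr),
\end{equation}
see \cite{Ph} and \cite{AGV}, Section 2.7. To recall its proof, transport the groups $H_n(Y,\{\re(e^{-i\varphi}F)\gg0\})$ from $\varphi=0$ to $\varphi=\pm\pi$. In the bases $e_q$, $e_q'$ the two matrices are $S$ and $-S^T$ when $n=1$. Both are multiplicative by the K\"unneth formula, and their difference is the intersection matrix, up to sign, by Picard--Lefschetz theory.

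Call $a\in\mathbf V$ \emph{invariant} if each of its homogeneous components is fixed by $S$ and $S^T$. Equivalently, $a$ is killed by all the homogeneous components of $\log S$ and $\log S^T$.

Assume that $n$ is even and let $c$ be a critical value of $F$. A thimble of level $c$ meets $\bar Y_c$ only at its critical point. For $\gamma\in H_n(\bar Y_c)$ we can therefore put
$$a(\gamma)=\sum_{F(q)=c}(\gamma\cdot e_q)\,e_q\in\mathbf V_c ,$$
using local intersection numbers in $Y$. Turning the thimble shows that $\gamma\cdot e_q=\gamma\cdot e'_q$.

\begin{lem}\label{rel}
The image of $a:H_n(\bar Y_c)\to\mathbf V_c$ is the space of invariants of level $c$. The kernel is the image of $H_n(\bar Y_t)$, for a regular value $t$ near $c$.
\end{lem}

\begin{proof}
Let $U$ be the preimage of a small disc around $c$. It retracts onto $\bar Y_c$, and $H_n(U,\bar Y_t)=\mathbf V_c$. The coefficient of $e_q$ in a relative class is, up to a universal sign, its intersection number with $e'_q$. So we have an exact sequence
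$$H_n(\bar Y_t)\to H_n(\bar Y_c)\xrightarrow{\ \pm a\ }\mathbf V_c\to H_{n-1}(\bar Y_t),$$
whose last map sends $e_q$ to $\delta_q$. The monodromy is semisimple \cite{De1}, so a combination of vanishing cycles orthogonal to all the vanishing cycles is zero. By \eqref{TS}, the kernel of the last map consists of the $v\in\mathbf V_c$ with $(S-1)v=(S^T-1)v$. The two sides lie in levels above and below $c$ respectively, so both vanish.
\end{proof}

\begin{definition}
For $n$ even, a tensor in $\mathbf V$ is \emph{algebraic} if it is a linear combination of tensors $a(Z)$, where $Z$ is a subvariety of dimension $n/2$ of some fiber of $F$.
\end{definition}

Here $a(Z)$ is computed from the closure of $Z$. Algebraic tensors are invariant by Lemma \ref{rel}. If $Z$ passes through $q$ and is smooth there, then $Z\cdot e_q=\pm1$. Indeed, the Hessian of $F$ vanishes on $T_qZ$ and is positive definite on $T_qe_q$, so the intersection is transversal.

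For a Morse pair $(C,p)$, the $e'_q$ are the thimbles of $-p$. The diagonal, which lies in $\{p(y)-p(y')=0\}$, gives the algebraic tensor $\pm\sum e_q\otimes e'_q$. We use it to identify $V(-p)$ with $V(p)^*$. This identification is compatible with the actions of $S$ and $S^T$.

\begin{prop}\label{closed}
\noindent (i) Algebraic tensors are stable under tensor products, permutations of the factors, and contraction of a factor $V(p)$ with a factor $V(-p)$.

\smallskip
\noindent (ii) For $n=4$, every invariant tensor is algebraic.
\end{prop}

\begin{proof}
(i) Only contraction needs a proof. Let $Z\subset Y\times C\times C$ lie in the fiber $F+F'=c$, where $F'=p(y)-p(y')$. Extend $F'$ to $\bar F':\bar Y'\to\C$ by Lemma \ref{comp}. The closure $E$ of the diagonal is a complete curve in $\bar Y'_0$. Intersect $\bar Z$ with $Y\times E$ in the smooth variety $Y\times\bar Y'$ and push the result forward to $Y$. We get a cycle class $Z'$ of dimension $n/2$ on $F^{-1}(c)$. For $F(q)=c$ the projection formula gives
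$$Z'\cdot e_q=\pm\,\bar Z\cdot(e_q\times E).$$
By the proof of Lemma \ref{rel}, $E$ is homologous to $\pm\sum_r e_r\times e'_r$ in the pair $(\bar F'^{-1}[0,\epsilon],\bar Y'_\epsilon)$. The set $e_q\times\bar F'^{-1}[0,\epsilon]$ meets $\bar Z$ only inside the compact set $\{q\}\times\bar Y'_0$. Hence $Z'\cdot e_q=\pm\sum_r Z\cdot(e_q\times e_r\times e'_r)$, with a sign independent of $q$.

(ii) Let $X$ be the blow-up of the threefold $\bar Y_c$ at its nodes. The map $H^2(X)=H_4(X)\to H_4(\bar Y_c)$ is onto, because the exceptional quadrics have no odd homology. Its composition with $a$ sends a class to the differences of its degrees on the two rulings of each quadric, up to signs. This is the complexification of a morphism from $H^2(X,\Q)$ to a sum of copies of $\Q(-1)$. Polarizable Hodge structures are semisimple, so the image is spanned by images of Hodge classes. These are classes of divisors. Lemma \ref{rel} finishes the proof.
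\end{proof}

Now let $(C,p)$ be a Morse pair having $(\C,w^2)$ as a component, with thimble $e_0$. Let $H\subset GL(V(p))$ be the group fixing $e_0$ and all algebraic tensors in the spaces $V(p)^{\otimes k}\otimes V(p)^{*\otimes l}$. We call $k+l$ the \emph{degree} of such a tensor.

\begin{cor}\label{H}
A tensor of even degree is algebraic if and only if it is fixed by $H$. The group $H$ fixes every invariant tensor of degree at most four.
\end{cor}

\begin{proof}
By Theorem 1 in \cite{Schr}, a graded subalgebra of the mixed tensor algebra which contains the identity and is stable under contractions and Hermitian adjoints is the algebra of invariants of a group of unitary transformations. Algebraic tensors form such a subalgebra. Stability under adjoints holds because a cycle in $\{F=c\}$ is also a cycle in $\{-F=-c\}$, with the same integer coefficients up to a common sign.

The line $w_1=iw_2$ shows that $e_0\otimes e_0$ is algebraic. So for each $g$ in this unitary group, one of $\pm g$ lies in $H$. This proves the first claim. For the second, multiply by a power of $e_0$ and apply Proposition \ref{closed} (ii).
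\end{proof}

\section{Determinants and algebraic cycles}\label{sec3}

Let $\rho$ be a representation of the fundamental group of $\C$ minus a finite subset of $L$. Suppose that the local monodromies $s_c$, taken along the horizontal rays, satisfy $s_c^2=1$. Define a graded space and an operator on it by
\begin{equation}\label{Vrho}
V(\rho)=\bigoplus_c(1-s_c)\rho,\qquad B_{cc'}=1-s_c:V(\rho)_{c'}\to V(\rho)_c .
\end{equation}
As before, the two triangular parts of $B$ define operators $S$ and $S^T$. For the permutation representation of a Morse pair we have $(1-s_c)x=\sum_{p(q)=c}(x,\delta_q)\delta_q$, so \eqref{Vrho} gives back $V(p)$.

Keep the notation of Corollary \ref{H}. Let $\tilde C$ be a component of $C$ which is Galois over $\C$ with group $\Gamma$, and let $\tilde V\subset V(p)$ be its summand. The projection onto $\tilde V$ and the elements of $\Gamma$ are invariant tensors of degree two, so they commute with $H$. Therefore $H$ acts on $V(\rho)=(\tilde V\otimes\rho)^\Gamma$ for every representation $\rho$ of $\Gamma$.

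\begin{prop}\label{det}
Every $g\in H$ has determinant $1$ on $V(\rho)$.
\end{prop}

\begin{proof}
By Brauer induction it is enough to consider the $\chi$-eigenspace $U\subset\tilde V$, where $\chi$ is a one dimensional character of a subgroup $\Gamma'\subset\Gamma$. Put $C'=\tilde C/\Gamma'$ and write $p$ also for the induced function. Let $R\subset C'$ be its set of critical points, and let $R'\subset C'$ be the set where $\chi$ ramifies. Inertia groups over $\C$ have order at most two and reverse the thimbles. So $R$ and $R'$ are disjoint, $\chi$ has local monodromy $-1$ along $R'$, and
$$N:=\dim U=|R|+|R'|.$$
We may assume that $N>0$. We shall construct a nonzero algebraic tensor in $\bigwedge^NU\otimes e_0^{\otimes k}$ for some $k$.

Let $\infty_j$ be the points at infinity of $\bar C'$, and let $a_j\ge2$ be the pole order of $dp$ at $\infty_j$. Let $J$ be the set of $j$ with $a_j$ odd. Put
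$$\Omega=H^0\Bigl(\bar C',K+R'+\sum\lceil a_j/2\rceil\infty_j\Bigr).$$
Riemann--Roch gives $2\dim\Omega=N+|R'|+|J|$, and shows that the residues at the points of $R'$ are independent linear forms on $\Omega$.

For $\eta\in\Omega$ the function $\eta/dp$ vanishes at infinity. Hence
$$D_\eta=R+R'+\operatorname{div}(1+\eta/dp)$$
is an effective divisor of degree $N$ on the affine curve $C'$. Apply the residue theorem to $p\,d\log(1+\eta/dp)$ and integrate by parts at infinity. This gives
\begin{align*}
\sum_{y\in D_\eta}p(y)-\sum_{y\in D_0}p(y)&=\sum_j\Res_{\infty_j}\log(1+\eta/dp)\,dp\\
&=-\sum_{b\in R'}\Res_b\eta-\frac12\sum_{j\in J}\Res_{\infty_j}\frac{\eta^2}{dp}.
\end{align*}
The other terms of the logarithmic series have no poles. For $j\in J$, the expression $\frac12\Res_{\infty_j}\eta^2/dp$ is the square of a linear form $w_j(\eta)$, proportional to the leading coefficient of $\eta$ at $\infty_j$. Let
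$$A=\{(\eta,(w_b)_{b\in R'}):\ w_b^2=\Res_b\eta\}.$$
This is an affine space of dimension $\dim\Omega$. On it, the function $\sum_{y\in D_\eta}p(y)+\sum w_b^2+\sum w_j^2$ is constant.

The map $(D_\eta,w)$ identifies $A$ with a closed subvariety of $\operatorname{Sym}^NC'\times\C^k$, where $k=|R'|+|J|$. Its preimage $\mathcal Z$ in $\tilde C^N\times\C^k$ has half the ambient dimension and lies in one fiber of the sum function.

The character $\chi$ defines a rank one local system on $\operatorname{Sym}^N(C'\setminus R')$, with monodromy $-1$ around each divisor $\{b\in D\}$. That divisor pulls back to $w_b^2=0$ on $A$. So the pullback of the local system extends to $A$ and is trivial. A trivialization assigns nonzero multiplicities to the components of $\mathcal Z$. It yields a cycle $Z$ which is symmetric in the $N$ factors and transforms by $\chi$ under $\Gamma'$ in each of them. Since the thimbles of a curve have odd dimension, $a(Z)\in\bigwedge^NU\otimes e_0^{\otimes k}$.

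It remains to see that $a(Z)\neq0$. Choose a critical point $q$ above $(D_0,0)$. The positions of the points of $D_\eta$ near $R$, together with the $w_b$, define an immersion of $A$ at the origin. Indeed, a tangent vector in the kernel is a form $\eta$ which is regular on $R'$ and zero on $R$. Then $\eta/dp$ is regular on $\bar C'$ and zero at infinity, so $\eta=0$.

Above $b\in R'$, a local coordinate on $\tilde C$ equals $\pm w_b$ times a unit along $\mathcal Z$. Thus $\mathcal Z$ has $2^{|R'|}$ smooth branches at $q$, each meeting $e_q$ with intersection number $\pm1$. The inertia involutions permute these branches transitively. Each involution changes both the sign of the multiplicity and the orientation of $e_q$. So all the branches make the same contribution, and $Z\cdot e_q\ne0$.
\end{proof}

\section{The Stokes Lie algebra of a collection of polynomials}\label{sec4}

In this section and the next one, $p_1,\dots,p_n$ are Morse polynomials of arbitrary degrees. Put $V=\bigoplus V(p_i)$ and $S=\bigoplus S_i$. Let $\g\subset\operatorname{End}V$ be the complex Lie algebra generated by the homogeneous components of $\log S$ and $\log S^T$. The invariant tensors of Section \ref{sec2} are exactly the $\g$-invariants.

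The algebra $\g$ is defined over $\Q$, stable under transposition and generated by nilpotent matrices, so it is semisimple. Let $G$ be the associated simply connected group. We lift $S$ and $S^T$ to $G$ by the exponential map. Every $\g$-module $W$ has a Hermitian metric for which the adjoint of $X\in\g$ is $\bar X^T$. Then $B=S+S^T$ is a Hermitian operator on $W$.

Write the grading operator of $V$ as $\sum\omega_ku_k$, where the $\omega_k$ form a $\Q$-basis of $L$ and the $u_k$ are rational diagonal matrices. Each $u_k$ normalizes $\g$, so it acts on $\g$ as a unique element $u_k^0\in\g$. The $u_k^0$ are rational, symmetric and commute. They have rational eigenvalues in every module. Thus $\sum\omega_ku_k^0$ defines an orthogonal grading $W=\bigoplus_{c\in L}W_c$, for which $S-1$ increases the imaginary part of the level.

On $V$ the form $B$ is positive definite, since the boundary map identifies $V(p_i)$ with the reduced homology of a fiber of $p_i$. Under this identification $s_c=1-\pi_cB$, where $\pi_c$ is the projection onto level $c$. By Coxeter's identity, the monodromy at infinity is $-M^{\pm1}$, where
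$$M=(S^T)^{-1}S .$$
In particular $M$ has distinct eigenvalues on $V(p_i)$. So $V(p_i)$ has finitely many $\g$-submodules, and they are graded. Its irreducible submodules are therefore the $V(\rho)$, with $\rho$ a nontrivial irreducible summand of the permutation representation of $p_i$. We call these the \emph{constituents} of $V$.

\begin{lem}\label{h}
Let $2\pi i\,h$ be the principal logarithm of $M$ on $V$. Then $h\in\g$, it is semisimple with real eigenvalues, and it is $G$-conjugate to $-h^T$. For any $\g$-module $W$, one has $B\ge0$ on $W$ if and only if the eigenvalues of $h$ on $W$ lie in $[-\frac12,\frac12]$.
\end{lem}

\begin{proof}
For $0\le\tau\le1$, multiply the block $(c,c')$ of $S$ by $\tau^{|\im c-\im c'|}$. For $\tau>0$ this is conjugation by an element of $G$. We get a path $S_\tau$ in $G$ from $1$ to $S$. Put $B_\tau=S_\tau+S_\tau^T$. For $\tau<1$ the matrix $(\tau^{|\im c-\im c'|})_{c,c'}$ is positive definite. By the Schur product theorem, $B\ge0$ on $W$ implies $B_\tau>0$ on $W$ for $\tau<1$.

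On $V$ we have $B_\tau>0$ for all $\tau$. The operator $M_\tau=(S_\tau^T)^{-1}S_\tau$ satisfies $M_\tau^TS_\tau M_\tau=S_\tau$, so it preserves $B_\tau$. Moreover $1+M_\tau=(S_\tau^T)^{-1}B_\tau$ is invertible. So $M_\tau$ has a real principal logarithm $2\pi i\,h_\tau$, continuous in $\tau$ and analytic for $\tau>0$. It belongs to $\g$ for small $\tau$, and hence for all $\tau$.

Put $P_\tau=S_\tau\exp(-\pi ih_\tau)$. From $h_\tau^TS_\tau=-S_\tau h_\tau$ we get
$$\bar P_\tau^T=P_\tau,\qquad P_\tau h_\tau P_\tau^{-1}=-h_\tau^T=\bar h_\tau^T,\qquad S_\tau^T=P_\tau\exp(-\pi ih_\tau).$$
These identities lift to $G$ by continuity. On any $W$, the invertible Hermitian operator $P_\tau$ is positive, because $P_0=1$. The operator $h_\tau$ is self-adjoint for the metric $P_\tau$, and
$$B_\tau=2P_\tau\cos(\pi h_\tau).$$
This proves the ``if'' part. Conversely, if $B\geq 0$, no eigenvalue of $h_\tau$ reaches $\pm\frac12$ for $\tau<1$. Since $h_0=0$, the result follows.
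\end{proof}

\begin{definition}
The irreducible module $W_\lambda$, or its highest weight $\lambda$, is \emph{small} if $B\ge0$ on all its conjugates under $\operatorname{Aut}(\C)$.
\end{definition}

The constituents of $V$ are small. Choose the positive roots so that $h$ is dominant. Galois conjugation and duality act on highest weights by diagram automorphisms. By Lemma \ref{h}, smallness is then expressed by finitely many inequalities $\lambda(h')\le\frac12$, where each $h'$ is dominant. Thus small weights are stable under duality, and
\begin{equation}\label{lower}
\lambda\text{ small},\quad \mu\text{ dominant},\quad \lambda-\mu\in\sum_{\alpha>0}\R_{\ge0}\,\alpha\quad\Longrightarrow\quad\mu\text{ small}.
\end{equation}
There are only finitely many small weights. Indeed, if $h$ vanished on a simple factor, then $S=S^T$, hence $S=1$, on that factor, which is impossible.

\begin{prop}\label{real}
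Let $W$ be small. Then there are a Galois Morse pair and an irreducible representation $\rho$ of its group such that $W\simeq V(\rho)$, compatibly with the grading, $S$ and $S^T$.
\end{prop}

\begin{proof}
Define $s_c=1-\pi_cB$ on $W$. Since $\pi_cB\pi_c=2\pi_c$, this is an involution preserving the form $B$. On $\rho=W/\ker B$ we have $(1-s_c)\rho\simeq W_c$, so \eqref{Vrho} gives $V(\rho)=W$. We show that the $s_c$ generate a finite group on $\rho$. The Riemann existence theorem then provides the covering. The representation $\rho$ is irreducible, since $W$ is irreducible and $\rho=\sum(1-s_c)\rho$.

Everything is defined over a number field, and every Galois conjugate of $\rho$ carries an invariant positive definite form. So it suffices to show that the $s_c$ lie in a ring which is a finitely generated $\Z$-module.

Choose a rational combination $u$ of the $u_k$ such that the corresponding $u^0\in\g$ separates the spaces $W_c$. Scale it so that $u$ on $V$, and $u^0$ on all modules, have integer eigenvalues. Let $\ell$ be a product of two distinct large primes and put $y=\exp(2\pi iu^0/\ell)\in G$. The ratio of two distinct eigenvalues of $y$ on $W$ is a primitive $\ell$-th root of unity, so their difference is an algebraic unit. By Lagrange interpolation, each $\pi_c$ is a polynomial in $y$ with algebraic integer coefficients.

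On $V$, the element $y$ is the product of the diagonal matrix $\exp(2\pi iu/\ell)$ and of an operator of finite order commuting with that matrix and with $G$. The matrix $S$ is integral. Hence every element of the group $\langle y,S,S^T\rangle$ has algebraic units as eigenvalues on $V$. The same holds on $W$, because the weights of $V$ span the weight lattice over $\Q$. So this group has integral traces on $W$. It is stable under adjoints, so its linear span is a semisimple algebra, on which the trace form is nondegenerate. Its span over the integers of a large number field is therefore a finitely generated module. This ring contains $B$ and the $\pi_c$, hence the $s_c$.
\end{proof}

We need some information on the monodromy at infinity. Write $\mu_m$ for the group of $m$-th roots of unity.

\begin{lem}\label{spec}
Let $\rho$ be a nontrivial irreducible summand of the permutation representation of a Morse polynomial $p$. The set $\Sigma$ of eigenvalues of the monodromy at infinity on $\rho$ has the form $\{\zeta:\zeta^e\in E\}$, where $e\geq1$ and
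$$E=\{\omega,\omega^{-1}\}\quad\text{or}\quad E=\pm(\mu_m\setminus\{1\}),\ m\ge2 .$$
\end{lem}

\begin{proof}
We use induction on $d=\deg p$. Composition factors of a Morse polynomial are Morse. Identify the fiber with the cyclic inertia group $I$ at infinity. The orbits $X\subset I$ of a point stabilizer in the monodromy group define a Schur ring over $I$. Two characters of $I$ occur in the same irreducible summand if and only if they have the same sum over every $X$.

By the structure theorem for Schur rings over cyclic groups (\cite{LM}, and \cite{EP}, Theorem 4.1), one of the following holds.

\begin{itemize}
\item[(a)] The monodromy group is doubly transitive.
\item[(b)] There are subgroups $1\ne I'\subset I''\ne I$, both unions of orbits, such that every orbit outside $I''$ is a union of cosets of $I'$.
\item[(c)] $I$ is the direct product of two nontrivial subgroups, both unions of orbits.
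\item[(d)] $I$ is normal in the monodromy group.
\end{itemize}
A subgroup which is a union of orbits is a block, and so corresponds to a decomposition of $p$.

In case (a), $\Sigma=\mu_d\setminus\{1\}$.

In case (b), the characters trivial on $I'$ come from a proper left factor of $p$. The other characters have sum zero on every orbit outside $I''$, so their equivalence is decided by restriction to $I''$. Their sets $\Sigma$ are thus the preimages, under $\zeta\mapsto\zeta^{[I:I'']}$, of such sets for a proper right factor. Induction applies to both kinds.

In case (c), $p$ has left factors of coprime degrees with product $d$. By Ritt's second theorem \cite{Ri}, up to linear changes, either $p$ is a Chebyshev polynomial or one of these factors is $x^a$. In the first case the group is dihedral and $\Sigma=\{\omega,\omega^{-1}\}$. In the second case $a=2$. The permutation representation is then the tensor product of those of the two factors. So $\Sigma=\{-1\}$ or $\Sigma=\pm\Sigma'$, where $\Sigma'$ belongs to the factor of odd degree. The exponent $e$ of $\Sigma'$ is odd, and the claim follows.

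In case (d) every subgroup of $I$ is a block, so by (c) we may assume that $d$ is a prime power. The local monodromies are involutions $x\mapsto ax+b$ of $\Z/d$, containing $d-1$ transpositions in all. For $d$ odd, each contains $(d-1)/2$ of them. For $d$ even, each contains at least $d/4$, and by transitivity one has $b$ odd and contains $d/2$. Hence there are at most two critical values, and the group is dihedral.
\end{proof}

We draw two consequences. First, $\Sigma=\Sigma^{-1}$, so every constituent is stable under complex conjugation. Second, the eigenvalues $\nu$ of $h$ on a constituent of dimension $N>2$ satisfy
\begin{equation}\label{mean}
\frac1N\sum|\nu|<\frac14+\frac1{2N}.
\end{equation}
Indeed, the sum of the distances to $\Z$ over a coset of $\frac1k\Z/\Z$ differs from $k/4$ by at most $1/(4k)$. In the first case of Lemma \ref{spec}, the $\nu$ form one or two cosets with $k=e\ge2$. In the second case they form a coset with $k=me$, with a coset with $k=e$ removed. In both cases $\sum|\nu|\le N/4+3/8$.

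\begin{lem}\label{typeA}
Let $\g'\simeq\mathfrak{sl}_m$ be a simple factor of $\g$, with fundamental weights $\varpi_1,\dots,\varpi_{m-1}$.

\smallskip
\noindent (i) The weight $\varpi_1$ is small.

\smallskip
\noindent (ii) Suppose that some constituent of $V$ is not self-dual as a $\g'$-module. If $k\le m/2$ and $\varpi_k$ is small, then so are $\varpi_1,\dots,\varpi_k$.
\end{lem}

\begin{proof}
Let $\theta(X)=-X^T$. Choose a constituent $W$ on which $\g'$ acts nontrivially; in case (ii), choose it not self-dual for $\g'$. Write $W$ as a tensor product over the simple factors of $\g$, and let $W_\lambda$ be the factor for $\g'$. Since $W$ is real, the standard bilinear form is nondegenerate on it, and $W\circ\theta\simeq W^*$. Also $\theta(h)$ is conjugate to $h$.

If $\theta$ moved $\g'$ to another factor, the eigenvalues of $h$ on the two corresponding tensor factors of $W$ would be opposite. Then $h$ would have a repeated eigenvalue on $W$. Hence $\theta$ preserves $\g'$.

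Let $h_1\ge\dots\ge h_m$ be the eigenvalues of $h$ on the standard module of $\g'$. We know that $\lambda(h)\le\frac12$.

If $\theta$ is outer on $\g'$, then $h_a=-h_{m+1-a}$. Consequently
\begin{equation}\label{mono}
\varpi_a(h)=\varpi_{m-a}(h),\qquad\varpi_1(h)\le\varpi_2(h)\le\dots\le\varpi_{[m/2]}(h),
\end{equation}
and $|h_a|\le\lambda(h)\le\frac12$ for all $a$.

If $\theta$ is inner, then $\lambda$ is self-dual. Unless $\lambda=\varpi_{m/2}$, the weight $\lambda-\varpi_a-\varpi_{m-a}$ is dominant for some $a$, and then $h_1-h_m\le\lambda(h)\le\frac12$. For $\lambda=\varpi_{m/2}$ and $m=2$ there is nothing to prove. Suppose that $\lambda=\varpi_{m/2}$ and $m\ge4$. Half of the weights of $\bigwedge^{m/2}\C^m$ involve a given index $a$. Their mean value on $h$ is $mh_a/(2m-2)$, and the other half have the opposite mean. The other tensor factors of $W$ are traceless. By \eqref{mean},
$$\frac{m|h_a|}{2m-2}<\frac14+\frac1{2N}\le\frac{m}{4m-4},$$
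because $N=\dim W\ge\binom m{m/2}\ge2m-2$. So $|h_a|<\frac12$.

Thus $|h_a|\le\frac12$ in all cases. The argument applies to every Galois conjugate of $\g'$, which proves (i). The hypothesis of (ii) holds for all these conjugates, since $V$ is defined over $\Q$. It forces $\theta$ to be outer on each of them, and (ii) follows from \eqref{mono}.
\end{proof}

\section{Invariant tensors are algebraic}\label{sec5}

For each small $\lambda$ choose a Galois Morse pair $C_\lambda$ as in Proposition \ref{real}. Let $(C,p)$ be the disjoint union of these pairs, of the $(\C,p_i)$, and of $(\C,w^2)$. Then $V$ and all the small $W_\lambda$ are direct summands of $V(p)$, compatibly with the homogeneous components of $\log S$ and $\log S^T$. Call a small module \emph{relevant} if it occurs in a tensor power of $V\oplus V^*$.

\begin{thm}\label{main}
Consider a tensor product of an even number of spaces, each of which is a $V(p_i)$, a relevant small module, or the dual of one of these. Every $\g$-invariant in this product is algebraic.
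\end{thm}

\begin{proof}
Let $H$ be the group of Corollary \ref{H} for $(C,p)$, and let $g\in H$. It commutes with all invariant endomorphisms of $V(p)$. So it preserves each small $W_\lambda$, and its action on $V$ is determined by its action on these. On $\mathbf W=\bigoplus_{\lambda\text{ small}}W_\lambda$ it has two properties, by Corollary \ref{H} and Proposition \ref{det}.

\begin{itemize}
\item[(A)] It fixes all $\g$-invariant tensors of degree at most four.
\item[(B)] It has determinant $1$ on each $W_\lambda$.
\end{itemize}
The elements of $G$ have the same properties. We show that, after multiplication by an element of $G$, the operator $g$ is the identity on all relevant $W_\lambda$. The theorem then follows from Corollary \ref{H}.

\smallskip
\noindent\emph{Step 1: reduction to scalars.} A simple factor $\g'$ is a submodule of $\operatorname{End}\mathbf W$. The projector onto it is an invariant of degree four. So $g$ normalizes $\g'$. The induced automorphism fixes the isomorphism class of every small $\g'$-module. By \eqref{lower}, the $\g'$-factor of every constituent of $V$ is small. We claim that the automorphism is inner. Only three types need attention.

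In type $A$, the standard module is small by Lemma \ref{typeA}, and an outer automorphism would move it.

In type $E_6$, a nontrivial factor of a constituent has weights of multiplicity one. It is therefore one of the two modules of dimension $27$, see \cite{Ho}, Section 4.6, and an outer automorphism exchanges them.

In type $D_m$, $m\ge4$, every nonzero dominant weight lies above a minuscule weight or above the highest root. The highest root lies above $\varpi_1$ in the sense of \eqref{lower}. So some minuscule module is small. If it is a half-spin module and $m>4$, an outer automorphism would move it. Otherwise we may regard it as the vector module. By (A) and (B), $g$ acts on it as an element of $SO_{2m}$, which induces an inner automorphism.

Multiplying by an element of $G$, we may now assume that $g$ acts on each $W_\lambda$ as a scalar $z(\lambda)$. Then $z(\lambda)^{\dim W_\lambda}=1$ by (B), while (A) says that
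\begin{equation}\label{four}
z(\lambda_1)\cdots z(\lambda_k)=1\quad\text{if } k\le4\text{ and }(W_{\lambda_1}\otimes\dots\otimes W_{\lambda_k})^{\g}\ne0 .
\end{equation}
In particular $z(0)=1$ and $z(\lambda^*)=z(\lambda)^{-1}$. If $\lambda+\mu$ is small, with $\lambda$ and $\mu$ dominant, then $z(\lambda+\mu)=z(\lambda)z(\mu)$. We can therefore treat one simple factor at a time.

\smallskip
\noindent\emph{Step 2: $z(\lambda)$ depends only on $\lambda$ modulo the root lattice.} Every dominant weight lies above the unique minuscule or zero weight of its class. By \cite{St}, the two are joined by a decreasing chain of dominant weights whose successive differences are positive roots. If the first weight is small, they all are. So suppose that $\lambda$ and $\mu$ are small and that $\lambda-\mu=\alpha$ is a positive root. By \cite{PRV}, the product $W_\lambda\otimes W_\mu^*$ contains the irreducible module with extreme weight $\alpha$.

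If $\alpha$ is long, which includes the simply laced case, this is the adjoint module. It also occurs in $W_\lambda\otimes W_\lambda^*$. Then \eqref{four} gives $z(\lambda)=z(\mu)$.

If $\alpha$ is short, the module is $W_\beta$, with $\beta$ the highest short root. Since $\lambda$ is neither zero nor minuscule, $\langle\lambda,\beta^\vee\rangle\ge2$. The Weyl group contains $-1$. So the convex hull of the orbit of $\lambda$ contains $(\lambda-s_\beta\lambda)/2$, and hence $\beta$. By \eqref{lower}, $\beta$ is small. The module $W_\beta$ is self-dual. It has odd dimension in types $B$ and $G_2$, and it has a cubic invariant in types $C_m$, $m\ge3$, and $F_4$. Hence $z(\beta)=1$, and again $z(\lambda)=z(\mu)$.

\smallskip
\noindent\emph{Step 3: the center.} It remains to find a central element which acts by $z(\varpi)$ for each small minuscule weight $\varpi$ in the class of a relevant weight. If there is no such $\varpi$, we take the identity.

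In types $B$, $C$ and $E_7$, self-duality gives $z(\varpi)^2=1$. In type $E_6$, the cubic invariant gives $z(\varpi)^3=1$. This suffices in these types.

In type $D_m$ the minuscule modules are the vector module $U$ and the half-spin modules $U_\pm$. For $m$ even, all three are self-dual and $U\otimes U_+\otimes U_-$ has an invariant. For $m$ odd, $U_-=U_+^*$, and each of $U^{\otimes2}$, $U\otimes U_+^{\otimes2}$ and $U_+^{\otimes4}$ has an invariant. Whichever of these modules are small, \eqref{four} gives all the relations among their central characters.

Consider finally $\mathfrak{sl}_m$. If all constituents of $V$ are self-dual for this factor, only the classes $0$ and $m/2$ in $\Z/m$ can occur, and the relation $z(\varpi_{m/2})^2=1$ suffices. Otherwise Lemma \ref{typeA} and the inclusions $\bigwedge^k\C^m\subset\bigwedge^{k-1}\C^m\otimes\C^m$ give $z(\varpi_k)=z(\varpi_1)^k$ for every small $\varpi_k$ with $k\le m/2$. By (B), $z(\varpi_1)^m=1$, so the formula extends to $k>m/2$ by duality. The scalar matrix $z(\varpi_1)$ is the required central element.
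\end{proof}

\section{The Hodge conjecture and Alexander polynomials}\label{sec6}

We can now prove the first main result.

\begin{thm}\label{thmA}
Let $p_1,\dots,p_n$ be complex polynomials of degree $d\geq2$, with $n\ge2$. Assume that the projective closure $D\subset\PP^n$ of $\sum p_i(x_i)=0$ is nodal.

\smallskip
\noindent (i) If $n$ is even, then $H_n(D,\Q)$ is spanned by classes of subvarieties of dimension $n/2$. The blow-up $\tilde D$ of $D$ at the nodes satisfies the Hodge conjecture. In fact all of its even cohomology is algebraic.

\smallskip
\noindent (ii) If $n$ is odd and $d$ is even, the same statements hold for the double cover $D^2$, with $n+1$ in place of $n$.
\end{thm}

\begin{proof}
(i) Suppose first that the $p_i$ are Morse. By Lemma \ref{rel}, the map $a$ sends $H_n(D)$ onto the invariants of level zero in $\bigotimes V(p_i)$. Its kernel is spanned by the class of a linear section, which generates $H_n$ of a nearby smooth hypersurface. By Theorem \ref{main}, each invariant of level zero is $a(Z)$ for a cycle $Z$ on $D$. So $H_n(D)$ is spanned by algebraic classes over $\C$, and hence over $\Q$.

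The other even homology groups of $D$ are spanned by linear sections, since the singularities are isolated. The kernel of $H_{2j}(\tilde D)\to H_{2j}(D)$ comes from the exceptional quadrics, whose homology is algebraic. Cycles on $D$ lift to $\tilde D$, and the claim on $\tilde D$ follows.

Now let the $p_i$ be arbitrary. Since $D$ is nodal, the coordinates of its singular points are nondegenerate critical points of the $p_i$. Polynomials of degree at most $d-2$ map onto $\C[x]/(p_i')$, so they induce independent versal deformations of all the critical points of $p_i$. Hence there are families $p_{i,s}$ over a disc, Morse for $s\ne0$, in which the nondegenerate critical points of $p_i$ keep their critical values. The nodes of $D$ persist, and no new singular point appears for small $s$. The blow-ups $\tilde D_s$ thus form a smooth projective family. A flat class which is algebraic for all $s\ne0$ is algebraic for $s=0$, because the relative Chow spaces are proper and countable in number.

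(ii) Add the Morse polynomial $w^2$ to the collection. Apply the same argument to the pencil $w^2+f=tx_0^d$ in $\PP(1,\dots,1,d/2)$, where $f$ is the homogenization of $\sum p_i$.
\end{proof}

Together with \eqref{alex}, this gives the following description of the Alexander polynomial.

\begin{cor}\label{corA}
Let $D$ be as in Theorem \ref{thmA}, with $nd$ even. The degree $r$ of $\Delta_D(t)$ is the rank of the group of cycles of dimension $\lceil n/2\rceil$ on $D$, for $n$ even, or on $D^2$, for $n$ odd, modulo homological equivalence and linear sections. If the $p_i$ are Morse, then
$$r=\dim\bigl(V(p_1)\otimes\dots\otimes V(p_n)\bigr)_0^{\g}.$$
\end{cor}

The second main result concerns smooth hypersurfaces.

\begin{thm}\label{thmB}
Let $p_1,\dots,p_n$ be Morse polynomials of degree $d$, and let $D_t\subset\PP^n$ be the projective closure of $\sum p_i(x_i)=t$. The Hodge conjecture holds for $D_t$ for all $t$ outside a countable subset of $\C$.
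\end{thm}

\begin{proof}
We only have to consider the primitive middle homology $\mathcal H$ of $D_t$, for $n$ odd. It is spanned by the vanishing cycles $\delta_q$. Choose the sign of the intersection form so that their Gram matrix \eqref{TS} is $B$. The cycles of one level are then orthogonal of square $2$. By the Picard--Lefschetz formula, the space \eqref{Vrho} attached to $\mathcal H$ is $\mathbf V=\bigotimes V(p_i)$.

For $t$ outside a countable set, the Hodge classes in $\mathcal H$ remain Hodge under parallel transport. They span a subrepresentation $\rho$ defined over $\Q$, on which the form is definite. There is no monodromy invariant vector in $\mathcal H$, as it would be orthogonal to every $\delta_q$. Hence $\rho=\sum(1-s_c)\rho$ is the image of $V(\rho)\subset\mathbf V$ under $e_q\mapsto\delta_q$.

The subspace $V(\rho)$ is a $\g$-submodule defined over $\Q$. The form $B$ is semidefinite on it and positive on each level, so $B\ge0$. Thus its irreducible summands are small and relevant. For such a summand $W_\lambda$, the inclusion into $\mathbf V$ is an invariant of $\mathbf V\otimes W_\lambda^*$. It is algebraic by Theorem \ref{main}.

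This invariant is therefore a combination of tensors $(a_{q,r})$ of subvarieties
$$Z\subset\{(x,y)\in\C^n\times C_\lambda:\ F(x)=p(y)+c_0\}$$
of dimension $(n+1)/2$. It is enough to prove that $\sum_qa_{q,r}\delta_q$ is algebraic, for each such $Z$ and each critical point $r$ of $C_\lambda$. Indeed, the span of these classes contains $\rho$.

The closure of $Z$ is a family of cycles $Z_y$ on the hypersurfaces $D_{p(y)+c_0}$. Put $c=p(r)+c_0$. Let $y_\pm$ be the end points of a short piece of $e_r$, with $p(y_\pm)+c_0=c+\epsilon$. Over this arc, the family sweeps out a class in $H_n(\bar F^{-1}[c,c+\epsilon],D_{c+\epsilon})$. The coefficient of $e_q$ in this class is $\pm Z\cdot(e'_q\times e_r)=\pm a_{q,r}$, with a sign independent of $q$. Taking boundaries gives
$$\sum_qa_{q,r}\delta_q=\pm\bigl([Z_{y_+}]-[Z_{y_-}]\bigr).$$
Moving $y_\pm$ along $C_\lambda$ shows that every parallel transport of this class is algebraic.
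\end{proof}

\begin{ex}
Let $p$ be a polynomial of degree $d\ge3$ whose $d-1$ critical values are linearly independent over $\Q$, and let $\sigma$ be their sum. The homogeneous components of $\log S$ are multiples of elementary matrices. The module $V(p)$ is irreducible, since the monodromy group is symmetric. Hence $\g=\mathfrak{sl}_{d-1}$.

By Corollary \ref{corA}, the hypersurface $p(x_1)+\dots+p(x_n)=c$ has a nontrivial Alexander polynomial exactly when $n=k(d-1)$ and $c=k\sigma$ for some integer $k$. Its degree is then the number of standard Young tableaux of rectangular shape $(d-1)\times k$. The cycles are the permuted products of the determinant cycles of Section \ref{sec3}, up to contraction of the auxiliary variables.
\end{ex}

\begin{ex}
Let $p=T_d$ be the Chebyshev polynomial and put $s=[(d-1)/2]$. Then $V(p)$ is a sum of $s$ planes with levels $\pm1$, together with a line of level $-1$ when $d$ is even. On the $j$-th plane, the off-diagonal entry of $S$ is $2\cos(j\pi/d)$. The planes are pairwise nonisomorphic, so $\g=\mathfrak{sl}_2^s$.

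The Chebyshev hypersurfaces of \cite{DS} are $\sum T_d(x_i)=0$ for $n$ even and $\sum T_d(x_i)=-1$ for $n$ odd. For $nd$ even, counting invariants gives
$$r=\sum_{k_1+\dots+k_s=[n/2]}\ \frac{n!}{\prod_jk_j!\,(k_j+1)!}.$$
This equals $3s$ for $n=3$ and $s(3s-1)$ for $n=4$, the values conjectured in \cite{DS} and checked there for $d\le20$.
\end{ex}

\begin{rk}
Theorem \ref{thmB} does not cover the additional Hodge classes which may appear on $D_t$ for special regular values of $t$. Nor does the method treat an arbitrary nodal hypersurface. The restriction to summands in one variable enters in Proposition \ref{closed} (ii), where four summands give a threefold, and again in Section \ref{sec3}.
\end{rk}

\end{document}
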